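\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,mathtools,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\core}[1]{\mathscr{K}(#1)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\ot}{\otimes}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\CY}{CY}

\theoremstyle{definition}
\newtheorem{newdef}{Definition}[section]
\newtheorem{remark}[newdef]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[newdef]{Theorem}
\newtheorem{prop}[newdef]{Proposition}
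\newtheorem{cor}[newdef]{Corollary}
\numberwithin{equation}{section}

\title{Homotopy fixed points of the trivial circle action on a bicategory,
via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hesse, Schweigert and Valentino
which identifies homotopy fixed points of the trivial $SO(2)$-action on an
arbitrary bicategory with objects carrying an automorphism of their identity
1-morphism. Over the universal cover of the circle, all structure
2-morphisms of a fixed point become identities, and only periodicity remains
to be examined. The applications to symmetric Frobenius algebras and
Calabi-Yau categories are included.
\end{abstract}

\maketitle

\section{Introduction}

When a group acts trivially on a set, there is exactly one way for a point
to be fixed. In a bicategory, a fixed point comes with data witnessing its
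invariance, and even the trivial action leaves room for a choice.

The case of the circle group matters for topological field theory. The
Cobordism Hypothesis \cite{Lu09} describes oriented, fully extended
2-dimensional theories as $SO(2)$-homotopy fixed points among the fully
dualizable objects of the target. For the Morita bicategory of algebras the
action can be trivialized \cite{Da11}, and the theories are classified by
semisimple symmetric Frobenius algebras \cite{SP11}. Hesse, Schweigert and
Valentino connected these facts by their main theorem
\cite[Theorem 4.1]{HSV17}: for any bicategory $\cC$, the homotopy fixed points
of the trivial action form a bicategory equivalent to that of pairs
$(c,\lambda)$, with $\lambda$ an automorphism of $\id_c$.

Their proof first replaces the fundamental 2-groupoid of $SO(2)$ by a model
with one object. This step uses, without further argument, that homotopy fixed
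points are invariant under such a replacement. They then solve the unit axioms
for part of the data, and confirm the remaining axioms for objects,
1-morphisms and 2-morphisms in three separate verifications. The result was
extended to non-trivial actions in \cite[Section 4]{HV19} and to $r$-spin
groups in \cite{CS21}; we treat the trivial action only. For targets in which
all morphisms are invertible, there is also an argument by obstruction theory
over $\mathbb{CP}^\infty$ \cite[Theorem 3.3]{Le14}. Weak functors out of
$B^2\Z$, which correspond to the one-object model, are described for particular
targets in \cite[Proposition 3.3.2]{Da11} and \cite{CLS26}; see also
\cite{CG07}.

We reprove the theorem, as Theorem \ref{thm:main}, by passing from $\R/\Z$ to
$\R$. There a fixed point has a canonical trivialization, which turns all of
its structure 2-morphisms into identities. This takes one line of calculation
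and replaces the three verifications at once. The automorphism $\lambda$ is the
failure of the trivialization to be periodic. No change of model is needed, so
no invariance theorem for tricategorical limits enters. The only result used is
coherence for bicategories. The conclusion is also slightly sharper: the
equivalence is a strict functor, defined on the fixed points of $SO(2)$ itself,
which is surjective on objects and an isomorphism on Hom-categories.

The formula for $\lambda$, and the observation that the unit of a fixed point
determines its multiplication, come from \cite{HSV17}. Trivializing on the
universal cover is a classical device; it is how one matches multiplicative
local systems on a connected group with characters of its fundamental group.
The fixed points we construct use the familiar ``carry'' cocycle of the
extension $\Z\to\R\to\R/\Z$. What is new here is only the proof obtained by
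combining these ingredients.

The plan is the following. Section \ref{sec:frob} treats Morita contexts
between Frobenius algebras; it is needed only for Corollary \ref{cor:frob} and
can be skipped by a reader interested in the main theorem. Section
\ref{sec:def} lists the data and axioms of homotopy fixed points. Section
\ref{sec:main} contains the proof, followed by the two applications given in
\cite{HSV17}.

Algebras and linear categories are defined over an algebraically closed field
$\K$. Statement numbers in \cite{HSV17} refer to the arXiv version.

\section{Morita contexts and Frobenius forms}
\label{sec:frob}

All algebras in this section are finite-dimensional and semisimple. A linear
form $\tau$ on $A$ is a \emph{symmetric Frobenius form} if the pairing
$(a,b)\mapsto\tau(ab)$ is symmetric and non-degenerate. One example is the sum
$\chi_A$ of the characters of the simple modules, which is the matrix trace on
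each simple factor of $A$. Every linear form is therefore
$\tau=\chi_A(z\,\cdot\,)$ for a unique $z\in A$. It is symmetric precisely when
$z$ is central, and non-degenerate precisely when $z$ is invertible. Thus
symmetric Frobenius forms $\tau_A$ correspond to central units $z_A$.

A \emph{Morita context} from $A$ to $B$ consists of bimodules ${}_BP_A$ and
${}_AQ_B$ with bimodule isomorphisms $Q\ot_BP\cong A$ and $P\ot_AQ\cong B$. We
write these as products $qp$ and $pq$, and require $(pq)p'=p(qp')$ and
$(qp)q'=q(pq')$. Morita contexts are adjoint equivalences, so an isomorphism
between two of them amounts to an isomorphism of the bimodules $P$. Fix a
decomposition $1_A=\sum_i q_ip_i$.

\begin{newdef}[{\cite[Definitions 2.4 and 2.9]{HSV17}}]
A Morita context is \emph{compatible} with symmetric Frobenius forms $\tau_A$
and $\tau_B$ if $\tau_A(a)=\sum_i\tau_B((p_ia)q_i)$ for all $a\in A$. Algebras
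with symmetric Frobenius forms, compatible Morita contexts and their
isomorphisms form the bigroupoid $\Frob$.
\end{newdef}

The next criterion is part of \cite[Proposition 2.8]{HSV17}. We prove it
without decomposing the bimodules.

\begin{prop}
\label{prop:compatible}
A Morita context is compatible with $\tau_A$ and $\tau_B$ if and only if
$pz_A=z_Bp$ for all $p\in P$.
\end{prop}

\begin{proof}
The products $qp$ span $A$, and for $a=qp$ we have
\[
\sum_i\tau_B((p_ia)q_i)=\sum_i\tau_B((p_iq)(pq_i))
=\sum_i\tau_B((pq_i)(p_iq))=\tau_B(pq).
\]
Compatibility thus means that $\tau_A(qp)=\tau_B(pq)$ for all $p$ and $q$.

The equivalence $S\mapsto P\ot_AS$ matches the simple $A$-modules with the
simple $B$-modules. The linear maps $s\mapsto p\ot s$ and
$p'\ot s\mapsto(qp')s$ compose to the action of $qp$ on $S$ in one order, and
to the action of $pq$ on $P\ot_AS$ in the other. Taking traces and summing over
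$S$ gives $\chi_A(qp)=\chi_B(pq)$. Hence
\[
\tau_A(qp)-\tau_B(pq)=\chi_B(rq),\qquad\text{where } r=pz_A-z_Bp.
\]
If this vanishes for all $q$, then replacing $q$ by $qb$ with $b\in B$ shows
that $rq=0$ for all $q$, and so $r=\sum_i(rq_i)p_i=0$. The converse is
immediate.
\end{proof}

\section{Trivial actions on bicategories and their homotopy fixed points}
\label{sec:def}

Let $\cC$ be a bicategory. Composition of 1-morphisms is written as
juxtaposition, and $\circ$ and $*$ are the vertical and horizontal composition
of 2-morphisms. The name of a 1-morphism also stands for its identity
2-morphism.

We use the coherence theorem in the following form \cite[Chapter 2]{Gu13}.
Finite composable strings of 1-morphisms of $\cC$, together with the
2-morphisms of $\cC$ between their left-bracketed composites, form a strict
2-category under concatenation. Horizontal composition is that of $\cC$ with
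the canonical constraints inserted, and the empty string at $c$ has composite
$\id_c$. We read all equations in this 2-category. Associators and unitors are
thereby left out of the notation, with no assumption on $\cC$.

For a topological group $G$ acting on $\cC$, the bicategory $\cC^G$ is defined
in \cite[Definition 3.9]{HSV17} in terms of tritransformations,
trimodifications and perturbations \cite{GPS95}, and is written out in
components in \cite[Remarks 3.12--3.15]{HSV17}. For the trivial action, that
definition reads as follows.

\begin{newdef}
\label{def:objects}
A \emph{homotopy fixed point} $(c,\Theta,\Pi,M)$ consists of
\begin{itemize}
\item an object $c$ of $\cC$, and a 1-equivalence $\Theta_g\colon c\to c$ for
each $g\in G$,
\item a 2-isomorphism $\Theta_\gamma\colon\Theta_g\to\Theta_h$ for each
homotopy class of paths $\gamma\colon g\to h$,
\item 2-isomorphisms $\Pi_{g,h}\colon\Theta_h\Theta_g\to\Theta_{gh}$ and
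$M\colon\Theta_e\to\id_c$.
\end{itemize}
The axioms are
\begin{gather}
\Theta_{\gamma'\circ\gamma}=\Theta_{\gamma'}\circ\Theta_\gamma,
\qquad \Theta_{\mathrm{const}}=\id, \label{O1}\\
\Pi_{g',h'}\circ(\Theta_\delta*\Theta_\gamma)
=\Theta_{\gamma\cdot\delta}\circ\Pi_{g,h}, \label{O2}\\
\Pi_{gh,k}\circ(\Theta_k*\Pi_{g,h})
=\Pi_{g,hk}\circ(\Pi_{h,k}*\Theta_g), \label{O3}\\
\Pi_{g,e}=M*\Theta_g,\qquad \Pi_{e,g}=\Theta_g*M. \label{O4}
\end{gather}
In \eqref{O2}, $\gamma\cdot\delta$ is the pointwise product of paths
$\gamma\colon g\to g'$ and $\delta\colon h\to h'$.
\end{newdef}

Here \eqref{O1} is the pseudo-naturality of $\Theta$, and \eqref{O2} says that
$\Pi$ is a modification. Naturality of $\Theta$ with respect to 2-tracks is the
requirement that $\Theta_\gamma$ depend only on a homotopy class.

\begin{newdef}
\label{def:morphisms}
A \emph{1-morphism} $(f,m)\colon(c,\Theta,\Pi,M)\to(c',\Theta',\Pi',M')$
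consists of a 1-morphism $f\colon c\to c'$ and 2-isomorphisms
$m_g\colon f\Theta_g\to\Theta'_gf$ such that
\begin{gather}
(\Theta'_\gamma*f)\circ m_g=m_h\circ(f*\Theta_\gamma)
\qquad\text{for }\gamma\colon g\to h, \label{M1}\\
m_{gh}\circ(f*\Pi_{g,h})
=(\Pi'_{g,h}*f)\circ(\Theta'_h*m_g)\circ(m_h*\Theta_g), \label{M2}\\
(M'*f)\circ m_e=f*M. \label{M3}
\end{gather}
A \emph{2-morphism} $(f,m)\to(f',n)$ is a 2-morphism $\alpha\colon f\to f'$ of
$\cC$ such that
\begin{equation}
(\Theta'_g*\alpha)\circ m_g=n_g\circ(\alpha*\Theta_g). \label{T}
\end{equation}
The components $m_g$ compose by pasting. On the components $f$ and $\alpha$,
the compositions, identities and constraints of $\cC^G$ are those of $\cC$.
\end{newdef}

\section{The trivial $SO(2)$-action}
\label{sec:main}

Write $\ell$ for the positive generator of $\pi_1(SO(2),e)$.

\begin{theorem}
\label{thm:main}
Let $SO(2)$ act trivially on a bicategory $\cC$. Let $\cP(\cC)$ be the
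bicategory, with compositions and constraints inherited from $\cC$, whose
\begin{itemize}
\item objects are pairs $(c,\lambda)$ of an object $c$ and a 2-isomorphism
$\lambda\colon\id_c\to\id_c$,
\item 1-morphisms $(c,\lambda)\to(c',\lambda')$ are the 1-morphisms
$f\colon c\to c'$ with $\lambda'*f=f*\lambda$,
\item 2-morphisms are all 2-morphisms of $\cC$ between these.
\end{itemize}
Then the assignments
\[
(c,\Theta,\Pi,M)\mapsto(c,\,M\circ\Theta_\ell\circ M^{-1}),\qquad
(f,m)\mapsto f,\qquad\alpha\mapsto\alpha
\]
define a strict functor $U\colon\cC^{SO(2)}\to\cP(\cC)$ which is surjective on
objects and an isomorphism on Hom-categories. In particular, $U$ is an
equivalence of bicategories.
\end{theorem}

\begin{proof}
Identify $SO(2)$ with $\R/\Z$. Each homotopy class of paths is the image of a
segment $x\to y$ in $\R$, unique up to an integer translation, and $\ell$ is
the image of $0\to1$. The pointwise product of $x\to x'$ and $y\to y'$ is
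$x+y\to x'+y'$. We may therefore index all data and axioms by real numbers,
provided the data are \emph{periodic}: $\Theta_x$, $\Pi_{x,y}$ and $m_x$ must
be unchanged when an integer is added to any index, and $\Theta_{x\to y}$ when
the same integer is added to both.

\emph{The trivialization.} Given a homotopy fixed point, put
\[
u_x:=\Theta_{0\to x}\circ M^{-1}\colon\id_c\to\Theta_x,
\qquad \lambda:=M\circ\Theta_{0\to1}\circ M^{-1}.
\]
Since $\Theta_{1\to x+1}=\Theta_{0\to x}$, axiom \eqref{O1} gives
\begin{equation}
\label{eq:monodromy}
u_{x+1}=u_x\circ\lambda.
\end{equation}
Moreover,
\begin{equation}
\label{eq:trivial}
\Theta_{x\to y}=u_y\circ u_x^{-1},\qquad
\Pi_{x,y}=u_{x+y}\circ(u_y*u_x)^{-1},\qquad
M=u_0^{-1}.
\end{equation}
The outer two formulas follow from \eqref{O1}. For the middle one, apply
\eqref{O2} to the segments $0\to x$ and $0\to y$, and use
$\Pi_{0,0}=M*\Theta_0$:
\[
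\Pi_{x,y}\circ(u_y*u_x)
=\Theta_{0\to x+y}\circ\Pi_{0,0}\circ(M^{-1}*M^{-1})
=\Theta_{0\to x+y}\circ M^{-1}=u_{x+y}.
\]

We use the $u_x$ to erase $\Theta$ from all equations. Let $W$ be a string of
1-morphisms, some of which are letters $\Theta_x$ or $\Theta'_x$ with specified
\emph{real} indices. Let $\overline W$ be the string with these letters deleted,
and let $u_W\colon\overline W\to W$ be the horizontal composite of the
corresponding $u_x$, $u'_x$ and identities. The \emph{reduction} of a
2-morphism $\phi\colon W\to V$ is
\[
\overline\phi:=u_V^{-1}\circ\phi\circ u_W\colon\overline W\to\overline V.
\]
For fixed $W$ and $V$ this is a bijection. It preserves vertical composition
and, by the interchange law, horizontal composition. An axiom therefore holds
if and only if its reduction does. Equation \eqref{eq:trivial} says exactly that
\emph{$\Theta_{x\to y}$, $\Pi_{x,y}$ and $M$ reduce to identities}.

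\emph{Objects.} Given $(c,\lambda)$, take $\Theta_x:=\id_c$ and
$u_x:=\lambda^{\fl x}$, and use \eqref{eq:trivial} as a definition. As
$\lambda^a*\lambda^b=\lambda^{a+b}$ by the interchange law, this gives
\[
\Theta_{x\to y}=\lambda^{\fl y-\fl x},\qquad
\Pi_{x,y}=\lambda^{\fl{x+y}-\fl x-\fl y},\qquad M=\id.
\]
These data are periodic. Axioms \eqref{O1}--\eqref{O4} involve nothing but
$\Theta$, $\Pi$ and $M$, so each of them reduces to $\id=\id$. We obtain a
homotopy fixed point, and $U$ sends it to $(c,\lambda)$.

\emph{1-morphisms.} Take any two homotopy fixed points and any
$f\colon c\to c'$. For a family of 2-isomorphisms
$m_x\colon f\Theta_x\to\Theta'_xf$, not yet assumed periodic, axioms
\eqref{M1}--\eqref{M3} reduce to
\[
\overline m_x=\overline m_y,\qquad
\overline m_{x+y}=\overline m_x\circ\overline m_y,\qquad
\overline m_0=\id_f.
\]
There is exactly one solution, $\overline m_x=\id_f$, that is,
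$m_x=(u'_x*f)\circ(f*u_x)^{-1}$. By \eqref{eq:monodromy},
\[
m_{x+1}=(u'_x*f)\circ(\lambda'*f)\circ(f*\lambda)^{-1}\circ(f*u_x)^{-1},
\]
so this solution is periodic if and only if $\lambda'*f=f*\lambda$. Hence $U$
is well defined and bijective on the 1-morphisms between any two objects.

\emph{2-morphisms.} Since $\overline m_x$ and $\overline n_x$ are identities,
axiom \eqref{T} reduces to $\alpha=\alpha$. Thus $U$ is an isomorphism on
Hom-categories. It is a strict functor because $f$ and $\alpha$ are composed in
$\cC$ on both sides.
\end{proof}

\begin{remark}
The proof applies to any path-connected group $G$. Replace $\R$ by the group
$\widetilde G$ of homotopy classes of paths starting at $e$, and $\Z$ by its
central subgroup $\pi=\pi_1(G,e)$. Read $x\to y$ as the reverse of $x$ followed
by $y$. Equation \eqref{eq:monodromy} becomes $u_{xa}=u_x\circ\lambda(a)$ for
$a\in\pi$, where $\lambda(a):=M\circ u_a$; in particular $\lambda$ is a
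homomorphism. In place of the integer part, choose any $\pi$-equivariant map
$\widetilde G\to\pi$ preserving the unit. The outcome is that $\cC^G$ is
equivalent to the bicategory of pairs $(c,\lambda\colon\pi\to\Aut(\id_c))$, with
1-morphisms those $f$ for which $\lambda'(a)*f=f*\lambda(a)$ for all $a$. No
hypothesis on $\pi_2(G)$ is required.
\end{remark}

\subsection{Fixed points among semisimple algebras}

As in \cite{HSV17}, the core $\core{\Alg_2^\fd}$ of fully dualizable objects of
the Morita bicategory is taken to be the bigroupoid of finite-dimensional
semisimple algebras, Morita contexts and their isomorphisms.

\begin{cor}[{\cite[Corollary 4.2]{HSV17}}]
\label{cor:frob}
For the trivial action, $\core{\Alg_2^\fd}^{SO(2)}$ is equivalent to $\Frob$.
\end{cor}

\begin{proof}
An automorphism $\lambda$ of the bimodule ${}_AA_A$ is multiplication by a
central unit $z_A$, and so amounts to a symmetric Frobenius form on $A$. For a
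Morita context $f$ from $A$ to $B$, the 2-morphisms $f*\lambda$ and
$\lambda'*f$ act on the bimodule $P$ by $p\mapsto pz_A$ and $p\mapsto z_Bp$. By
Proposition \ref{prop:compatible}, they agree precisely when $f$ is compatible.
Therefore $\cP(\core{\Alg_2^\fd})$ is isomorphic to $\Frob$, and Theorem
\ref{thm:main} applies.
\end{proof}

\subsection{Fixed points among semisimple categories}

The bigroupoid $\core{\Vect_2^\fd}$ consists of finite semisimple linear
categories, linear equivalences and natural isomorphisms.

\begin{newdef}
A \emph{Calabi-Yau category} is a finite semisimple linear category $\cA$ with
linear forms $\tr_X\colon\End(X)\to\K$ such that
$\tr_X(\psi\phi)=\tr_Y(\phi\psi)$ for all $\phi\colon X\to Y$ and
$\psi\colon Y\to X$, and such that this pairing of $\Hom(X,Y)$ with $\Hom(Y,X)$
is non-degenerate. As in \cite{He16}, $\CY$ is the bigroupoid of Calabi-Yau
categories, trace-preserving linear equivalences and natural isomorphisms.
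\end{newdef}

The definition in \cite{HSV17} also asks that the trace be additive on direct
sums. As noted in \cite{He16}, this follows by applying cyclicity to the
inclusions and projections.

\begin{cor}[{\cite[Corollary 4.6]{HSV17}}]
For the trivial action, $\core{\Vect_2^\fd}^{SO(2)}$ is equivalent to $\CY$.
\end{cor}

\begin{proof}
For $\phi\in\End(X)$, let $\chi_X(\phi)$ be the trace of $\phi$ acting on
$\bigoplus_S\Hom(S,X)$, where $S$ runs over representatives of the simple
objects. By Schur's lemma, morphisms in $\cA$ are block matrices and $\chi$ is
the matrix trace. So $\chi$ is a Calabi-Yau structure, and every linear
equivalence preserves it.

Any family of linear forms is now $\tr_X=\chi_X(\lambda_X\,\cdot\,)$ for unique
$\lambda_X\in\End(X)$. Since
\[
\tr_X(\psi\phi)-\tr_Y(\phi\psi)
=\chi_X\bigl(\psi(\phi\lambda_X-\lambda_Y\phi)\bigr),
\]
the family is cyclic precisely when $\lambda$ is natural. It is then
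non-degenerate precisely when $\lambda$ is invertible. For a linear equivalence
$F$ we have
\[
\tr'_{FX}(F\phi)-\tr_X(\phi)
=\chi_{FX}\bigl((\lambda'_{FX}-F\lambda_X)\,F\phi\bigr),
\]
so, $F$ being full, it preserves traces if and only if $\lambda'*F=F*\lambda$.
Therefore $\cP(\core{\Vect_2^\fd})$ is isomorphic to $\CY$, and Theorem
\ref{thm:main} applies.
\end{proof}

\end{document}
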